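\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Thetab}{\boldsymbol{\Theta}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
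\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\NSE}{\operatorname{NSE}}
\newcommand{\aNSE}{\operatorname{aNSE}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}

\title{The LASSO with Isotropically Random Orthogonal Matrices:\\
A Short Proof via Ordinary Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Thrampoulidis and Hassibi determined the high-SNR normalized squared error of the constrained Generalized LASSO with isotropically random orthogonal (i.r.o.) measurements, for an arbitrary convex regularizer. Their derivation converts the problem into a Gaussian min-max problem and solves the auxiliary optimization supplied by the convex Gaussian min-max theorem. We give a short proof that needs neither a comparison inequality nor a saddle-point calculation. By rotational symmetry, the error behaves like that of ordinary least squares on a subspace of random dimension. The least-squares error is an explicit function of three chi-square variables, and the dimension is close to the squared Gaussian width of the tangent cone. The formula then follows from Chebyshev's inequality. The argument also proves that the high-SNR limit exists with high probability, and it gives a rate of convergence.
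\end{abstract}

\section{Introduction}

\subsection{Setup}
A structured signal $\x_0\in\R^n$ is observed through $m<n$ noisy measurements $\y=\A\x_0+\sigma\vb$, where $\vb$ is standard Gaussian. Given a convex function $f$ that is small on structured signals, the constrained Generalized LASSO (C-LASSO) returns
\begin{equation}\label{eq:CL}
\hat\x\in\arg\min_{\x}\|\y-\A\x\|\quad\text{subject to}\quad f(\x)\le f(\x_0).
\end{equation}
All norms in this paper are Euclidean. The quantity of interest is the normalized squared error
\[
\NSE(\sigma):=\|\hat\x-\x_0\|^2/\sigma^2
\]
and its limit $\aNSE$ as $\sigma\to0$. Two models for $\A$ are commonly compared.

\noindent(a)~\underline{Gaussian}: $\A$ has independent $\Nn(0,1/n)$ entries, so that $\E[\A\A^T]=\Id_m$.

\noindent(b)~\underline{Isotropically Random Orthogonal (i.r.o.)}: $\A$ consists of the first $m$ rows of a Haar-distributed orthogonal matrix, so that $\A\A^T=\Id_m$.

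\subsection{Background}

\subsubsection{Noiseless Case}
Both ensembles have a uniformly distributed kernel, and so they share a threshold for exact recovery. It lies at $m\approx\omega^2$, where $\omega$ is the Gaussian width of the tangent cone of $f$ at $\x_0$ \cite{Cha,ALMT}.

\subsubsection{Noisy Case}
Once noise is present, the two ensembles perform differently.

\noindent\underline{Gaussian Ensemble}:
Here $\aNSE/n\approx\omega^2/(m-\omega^2)$. This is due to Stojnic \cite{Sto} for the $\ell_1$-norm and to Oymak, Thrampoulidis and Hassibi \cite{OTH} for general $f$. Han \cite{Han} treats a fixed noise level. These works rest on Gordon's Gaussian min-max theorem (GMT) \cite{Gor} and its refinement for convex problems \cite{Sto,TOH}.

\noindent\underline{I.R.O. Ensemble}:
Replica calculations \cite{VKC,Wen} indicated that orthogonal rows reduce the error, and Oymak and Hassibi \cite{OH} conjectured a formula for it. The main theorem of Thrampoulidis and Hassibi \cite[Thm.~II.1]{TH} states that
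\begin{equation}\label{eq:formula}
\frac{\aNSE}{n}\approx\frac{\omega^2}{m-\omega^2}\cdot\frac{n-\omega^2}{n}.
\end{equation}
Their proof writes $\A=(\G\G^T)^{-1/2}\G$ with $\G$ Gaussian, and dualizes twice to make the objective linear in $\G$. It then applies the convex GMT, reduces the auxiliary problem to scalar variables through several exchanges of minimum and maximum, and solves the limiting saddle-point equations. Later work on rotationally invariant matrices uses message passing, and gives error formulas for separable penalties \cite{GAK}, universality \cite{DSL}, and lower bounds for convex estimators \cite{TYR}. For \eqref{eq:formula} with arbitrary $f$ and $\x_0$, we know of no earlier argument simpler than that of \cite{TH}.

\subsection{Contribution}
We prove \eqref{eq:formula} under the hypotheses of \cite{TH} (Theorem~\ref{thm:main}). The complete proof is Section~\ref{sec:proof}. Apart from textbook convexity and measure theory, it quotes one fact: a $1$-Lipschitz function of a standard Gaussian vector has variance at most one. This is a case of the Gaussian Poincar\'e inequality \cite[Thm.~1.6.4]{Bog}. The proof also establishes the existence of the limit $\sigma\to0$ and shows that the error in \eqref{eq:formula} is at most of order $n^{-1/2}$ in probability.

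The second result of \cite{TH} is a lower bound on the minimum conic singular value (Theorem~\ref{thm:mcsv}). For completeness, the Appendix derives it from Gordon's bound for Gaussian matrices. It plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Approach}
Suppose that the tangent cone were a subspace of dimension $k<m$. The high-SNR problem would then be ordinary least squares, whose squared error is about $k(n-k)/(m-k)$. This is \eqref{eq:formula} with $k$ in place of $\omega^2$.

On a polyhedral cone, the solution is the least-squares solution on the span of some face. Whether a given face is selected depends only on the \emph{directions} of two vectors: that least-squares solution, and the gradient of the cost there. By symmetry, these directions are uniform and independent of the \emph{lengths}. Selecting a face therefore does not bias the size of the error. Moreover, each face of dimension less than $m$ is selected with the same probability as when a Gaussian vector is projected on the cone, which forces $k\approx\omega^2$. One compactness argument then handles both general cones and the limit $\sigma\to0$.

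The ingredients have a long history. The decomposition of a Gaussian projection by faces underlies the chi-bar-squared distribution \cite{Kudo} and the conic Steiner formula \cite{McM,MT}. Its use to show that the face dimension concentrates comes from \cite{ALMT} and from McCoy and Tropp \cite{MT}, the work closest to ours in method. Amelunxen and Lotz \cite{AL} average over the rotations of the span of a face to prove the kinematic formula. Lemma~\ref{lem:sub} follows the classical derivation of Hotelling's $T^2$ distribution \cite[Ch.~3]{Muir}. Lemma~\ref{lem:unique} adapts the standard proof of generic uniqueness by differentiating the optimal value, as in \cite[Prop.~7]{BDL}. Passing to the tangent cone at high SNR is as in \cite{OTH,TH}. What we add is the observation that the face decomposition survives a random measurement matrix (Lemma~\ref{lem:face}(b)), and that this suffices for \eqref{eq:formula}.

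\section{Result}

\subsection{Setup}

\subsubsection{Assumptions}
From now on $\A\in\R^{m\times n}$ is i.r.o., with $m<n$. We write $\sim$ for equality in distribution, so that $\A\Thetab\sim\A$ for every fixed orthogonal $\Thetab$. The noise $\vb\sim\Nn(0,\Id_m)$ is independent of $\A$. The function $f:\R^n\to\R$ is convex, hence continuous, and $\x_0$ does not minimize it.

\subsubsection{Large system limit}
We take a sequence of instances, indexed by $n\to\infty$, in which $m$, $f$ and $\x_0$ may all vary. The notation $Y_n=O_P(c_n)$ means that $Y_n/c_n$ is bounded in probability, and $o_P(1)$ denotes a term that tends to zero in probability.

\subsubsection{NSE}
In general, \eqref{eq:CL} may have no solution or many. We say that $\aNSE$ \emph{exists and equals} $z$ if \eqref{eq:CL} has a solution for all small $\sigma>0$, and $\NSE(\sigma)\to z$ as $\sigma\to0$ for every choice of solutions.

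\subsubsection{Terminology}
Let $\h\sim\Nn(0,\Id_n)$.

\begin{defn}[Tangent cone]
Put $\Dc:=\{\w: f(\x_0+\w)\le f(\x_0)\}$. The tangent cone $\Tc$ is the closure of $\bigcup_{\sigma>0}\Dc/\sigma$.
\end{defn}

The set $\Dc$ is closed and convex and contains the origin, so $\Dc/\sigma$ increases as $\sigma$ decreases. Also $\Tc\ne\{0\}$, since $\x_0$ is not a minimizer.

\begin{defn}[Gaussian width]
Put $W:=\max\{\h^T\w:\w\in\Tc,\ \|\w\|=1\}$. The Gaussian width of $\Tc$ is $\omega:=\E W\in[0,\sqrt n]$.
\end{defn}

\begin{defn}[Minimum conic singular value]
$\sigma_{\min}(\A;\Tc):=\min\{\|\A\w\|:\w\in\Tc,\ \|\w\|=1\}$.
\end{defn}

\subsection{Results}
As in \cite{TH}, assume that $m/n\to\delta\in(0,1)$ and that $\epsilon m<\omega^2<(1-\epsilon)m$ for a fixed $\epsilon>0$.

\begin{thm}[C-LASSO]\label{thm:main}
Let $t_n\to\infty$. With probability tending to one, $\aNSE$ exists and
\[
\left|\frac{\aNSE}{n}-\frac{\omega^2}{m-\omega^2}\cdot\frac{n-\omega^2}{n}\right|\le\frac{t_n}{\sqrt n}.
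\]
In particular, the left-hand side tends to zero in probability.
\end{thm}

\begin{thm}[Minimum conic singular value]\label{thm:mcsv}
For every $\zeta>0$, with probability tending to one,
\[
\sigma_{\min}(\A;\Tc)\ge\frac{\sqrt{m(n-\omega^2)}-\omega\sqrt{n-m}}{n}-\zeta.
\]
\end{thm}

\subsection{Remarks}

\subsubsection{C-LASSO}
\emph{Comparison to Gaussian case:} The gain $(n-\omega^2)/n$ is already visible in Lemma~\ref{lem:sub}. The least-squares error in dimension $k$ is governed by the squared distance from one column of $\A$ to the span of $k-1$ others. For Gaussian $\A$, its mean is $(m-k+1)/n$. A column of an orthogonal matrix is confined by the $k-1$ others to a space of dimension $n-k+1$, and so the mean rises to $(m-k+1)/(n-k+1)$.

\emph{Scope:} The conjecture in \cite{TH} that $\sigma\to0$ is the worst noise level is a separate question, which we do not address.

\subsubsection{Minimum conic singular value}
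The bound in \cite[Thm.~II.2]{TH} is written in terms of two auxiliary parameters. The Appendix checks that it equals the one above.

\section{Proof}\label{sec:proof}

For a closed convex set $\Kc\subset\R^n$, let $\LS(\Kc)$ denote the problem
\[
\min_{\w\in\Kc}\|\vb-\A\w\|^2.
\]
The substitution $\w=(\x-\x_0)/\sigma$ turns \eqref{eq:CL} into $\LS(\Dc/\sigma)$ and the NSE into $\|\w\|^2$. The dimensions $m$ and $n$ stay fixed until Section~\ref{sec:prob}.

Let $X_k,X'_k,X''_k$, for $k\ge0$, be independent chi-square variables with $k$ degrees of freedom (identically zero when $k=0$). Define
\begin{equation}\label{eq:Z}
Z_k:=X_k\left(1+\frac{X'_{n-m}}{X''_{m-k+1}}\right),\qquad 0\le k<m.
\end{equation}
A random index is always taken to be independent of these variables.

\subsection{Two Facts about Least Squares}

\begin{lem}[Subspaces]\label{lem:sub}
Let $L$ be a fixed subspace of dimension $k<m$. Almost surely $\LS(L)$ has a unique solution $\w_L$. Moreover,
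\[
\|\w_L\|^2\sim Z_k\qquad\text{and}\qquad\|\vb-\A\w_L\|^2\sim X_{m-k}.
\]
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Otherwise, by invariance, let $L$ be spanned by the first $k$ coordinate vectors. Let $\M=[\ab_1,\dots,\ab_k]$ hold the first $k$ columns of $\A$, and let $d$ be the distance from $\ab_k$ to the span of $\ab_1,\dots,\ab_{k-1}$. We have $\ab_i=\J\ub_i$, where $\J=[\Id_m\ \mathbf{0}]$ and the $\ub_i$ are the columns of a Haar orthogonal matrix.

Assume inductively that $\ab_1,\dots,\ab_{k-1}$ are almost surely linearly independent. Condition on $\ub_1,\dots,\ub_{k-1}$, and call their span $U$. Then $\ub_k$ is uniform on the unit sphere of $U^\perp$, a space of dimension $n-k+1$. The distance $d$ is the length of its projection on the subspace $(U+\ker\J)^\perp$, of dimension $m-k+1$. Hence
\begin{equation}\label{eq:beta}
d^2\sim\frac{X''_{m-k+1}}{X''_{m-k+1}+X'_{n-m}}.
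\end{equation}
In particular $d>0$ almost surely, which completes the induction and shows that $\M$ has rank $k$.

Given $\M$, the residual is the projection of $\vb$ on a space of dimension $m-k$, and $\w_L=(\M^T\M)^{-1}\M^T\vb$ is $\Nn(0,(\M^T\M)^{-1})$. So, with $\g\sim\Nn(0,\Id_k)$ independent of $\M$,
\[
\|\w_L\|^2\sim\g^T(\M^T\M)^{-1}\g\sim\|\g\|^2\,[(\M^T\M)^{-1}]_{kk}=\|\g\|^2/d^2.
\]
In the middle step we conditioned on $\g$ and used $\M\Thetab\sim\M$ for orthogonal $\Thetab\in\R^{k\times k}$. The last step is the Schur complement formula. Now apply \eqref{eq:beta}.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
Let $\Kc$ be a fixed nonempty compact convex set. Almost surely, $\LS(\Kc)$ has optimal value zero or has a unique solution.
\end{lem}

\begin{proof}
Fix $\vb$ and write $\phi(\A)$ for the optimal value. By strict convexity, all solutions $\w$ have the same image $\A\w$, and hence the same $\rb:=\A^T(\vb-\A\w)$. Note that $\|\rb\|^2=\phi(\A)$.

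For a skew-symmetric matrix $\Sk$, the function $t\mapsto\phi(\A e^{t\Sk})$ is a minimum of uniformly Lipschitz functions. It is therefore differentiable at almost every $t$. By Fubini's theorem and $\A e^{t\Sk}\sim\A$, it is almost surely differentiable at $t=0$. For any solution $\w$, the smooth function $t\mapsto\|\vb-\A e^{t\Sk}\w\|^2$ lies above it and touches it at $t=0$. The derivative thus equals $-2\rb^T\Sk\w$, whichever solution $\w$ we take.

Apply this to a basis of the skew-symmetric matrices. Almost surely, every difference $\db$ of two solutions satisfies $\rb^T\Sk\db=0$ for all skew-symmetric $\Sk$. Also $\rb^T\db=0$, because $\A\db=0$. The choice $\Sk=\rb\db^T-\db\rb^T$ gives $\|\rb\|^2\|\db\|^2=0$.
\end{proof}

\subsection{Polyhedral Cones}
Let $\Pc$ be a polyhedral cone and $\Pc^\circ:=\{\qb:\qb^T\w\le0\text{ for all }\w\in\Pc\}$ its polar. We write $\Pi$ for Euclidean projection. The relative interiors of the finitely many faces $F$ partition $\Pc$, so the numbers
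\[
p_F:=\Pro(\Pi_\Pc\h\in\relint F)
\]
sum to one. Let $V_\Pc$ be a random index with $\Pro(V_\Pc=k)=\sum_{\dim F=k}p_F$. These probabilities are known as the conic intrinsic volumes of $\Pc$. Part (a) of the next lemma is classical \cite{Kudo,MT}, and part (b) is the key step.

\begin{lem}[Faces]\label{lem:face}
(a) $\|\Pi_\Pc\h\|^2\sim X_{V_\Pc}$.

(b) Let $F$ be a face whose span $L$ has dimension less than $m$, and put $\rb_L:=\A^T(\vb-\A\w_L)$. The event
\[
\Ec_F:=\{\w_L\in\relint F,\ \rb_L\in\Pc^\circ\}
\]
has probability $p_F$ and is independent of $(\|\w_L\|,\|\vb-\A\w_L\|)$. On this event, $\w_L$ solves $\LS(\Pc)$.
\end{lem}

\begin{proof}
Let $F$ be any face, with span $L$. Call a random pair $(\pb,\qb)\in L\times L^\perp$ \emph{symmetric} if
\begin{itemize}
\item $(\Thetab\pb,\Thetab\qb)\sim(\pb,\qb)$ for every orthogonal $\Thetab$ with $\Thetab L=L$, and
\item each component is almost surely nonzero, unless its space is $\{0\}$.
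\end{itemize}
These $\Thetab$ form the group $O(L)\times O(L^\perp)$. Averaging over the group shows that the directions of $\pb$ and $\qb$ are uniform, independent of each other, and independent of $(\|\pb\|,\|\qb\|)$. The event
\begin{equation}\label{eq:event}
\{\pb\in\relint F,\ \qb\in\Pc^\circ\}
\end{equation}
depends on the directions alone. It is therefore independent of the lengths, and its probability is the same for all symmetric pairs.

(a) The pair $(\Pi_L\h,\Pi_{L^\perp}\h)$ is symmetric. Recall that $\pb=\Pi_\Pc\h$ if and only if $\pb\in\Pc$, $\h-\pb\in\Pc^\circ$ and $\pb\perp\h-\pb$. A vector of $\Pc^\circ$ that is orthogonal to a point of $\relint F$ is orthogonal to all of $L$. So for this pair, \eqref{eq:event} is exactly the event $\{\Pi_\Pc\h\in\relint F\}$, and on it $\Pi_\Pc\h=\Pi_L\h$. The common probability is thus $p_F$. Conditioned on the event, $\|\Pi_\Pc\h\|^2\sim X_{\dim F}$. Summing over $F$ gives (a).

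(b) The normal equations say that $\rb_L\in L^\perp$, and $\|\rb_L\|=\|\vb-\A\w_L\|$. If $\Thetab L=L$, then replacing $\A$ by $\A\Thetab^T\sim\A$ replaces $(\w_L,\rb_L)$ by $(\Thetab\w_L,\Thetab\rb_L)$. Together with Lemma~\ref{lem:sub}, this shows that $(\w_L,\rb_L)$ is symmetric, which proves the first assertion. Finally, on $\Ec_F$ every $\w\in\Pc$ satisfies
\[
\|\vb-\A\w\|^2-\|\vb-\A\w_L\|^2\ge-2\rb_L^T(\w-\w_L)=-2\rb_L^T\w\ge0.\qedhere
\]
\end{proof}

\subsection{General Cones and the Limit $\sigma\to0$}

\begin{lem}[Mixture]\label{lem:mix}
There is a random index $V\in\{0,\dots,n\}$ such that $X_V\sim\max(W,0)^2$ and, for every compact interval $I\subset[0,\infty)$,
\begin{equation}\label{eq:mix}
\Pro(\aNSE\text{ exists and lies in }I)\ge\Pro(V<m,\ Z_V\in I).
\end{equation}
\end{lem}

\begin{proof}
Let $\Pc_j$ be the polyhedral cone generated by the first $j$ terms of a dense sequence in $\Tc$. Pass to a subsequence along which the laws of $V_{\Pc_j}$ converge, and let $V$ have the limiting law. The quantity $\|\Pi_{\Pc_j}\h\|=\max\{\h^T\w:\w\in\Pc_j,\ \|\w\|\le1\}$ increases to $\max(W,0)$. Hence Lemma~\ref{lem:face}(a) gives the first claim.

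Fix $I$, a number $\tau>0$, and a closed ball $\Bc$ about the origin whose squared radius exceeds $\max I$. Call $\w$ \emph{good} if
\[
\|\w\|^2\in I\qquad\text{and}\qquad\|\vb-\A\w\|\ge\tau.
\]
The good points form a compact subset of the interior of $\Bc$. Let $\Gc(\Kc)$ be the event that $\LS(\Kc\cap\Bc)$ has a good solution. It is a closed set of pairs $(\A,\vb)$, hence measurable. We use the following observation twice.

\begin{quote}
$(*)$ Let $\Kc_j\ni0$ be increasing closed convex sets whose union is a dense subset of $\Tc$. If $\w_j$ solves $\LS(\Kc_j\cap\Bc)$, then every limit point of $(\w_j)$ solves $\LS(\Tc\cap\Bc)$.
\end{quote}
Indeed, a limit point lies in $\Tc\cap\Bc$. It costs no more than any point of $\bigcup_j\Kc_j\cap\Bc$, and that set is dense in $\Tc\cap\Bc$.

\emph{Step 1: Summing over faces.} Let $\Pc$ be polyhedral. For each face $F$ of dimension less than $m$, with span $L$, the event $\Ec_F\cap\{\w_L\text{ is good}\}$ is contained in $\Gc(\Pc)$. If two of these events occur, then $\LS(\Pc\cap\Bc)$ has two distinct solutions and a positive value. By Lemma~\ref{lem:unique}, this has probability zero. Lemmas~\ref{lem:face}(b) and~\ref{lem:sub} now give
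\begin{align}
\Pro(\Gc(\Pc))&\ge\sum_{k<m}\Pro(V_\Pc=k)\Big[\Pro(Z_k\in I)-\Pro(X_{m-k}<\tau^2)\Big]\nonumber\\
&\ge\Pro(V_\Pc<m,\ Z_{V_\Pc}\in I)-\tau,\label{eq:poly}
\end{align}
since $\Pro(X_{m-k}<\tau^2)\le\Pro(X_1<\tau^2)\le\tau$.

\emph{Step 2: From $\Pc_j$ to $\Tc$.} If $\Gc(\Pc_j)$ occurs for infinitely many $j$, then $\Gc(\Tc)$ occurs, by $(*)$ and the compactness of the set of good points. Fatou's lemma and \eqref{eq:poly} yield
\[
\Pro(\Gc(\Tc))\ge\limsup_j\Pro(\Gc(\Pc_j))\ge\Pro(V<m,\ Z_V\in I)-\tau.
\]

\emph{Step 3: From $\Tc$ to $\Dc/\sigma$.} By Lemma~\ref{lem:unique}, almost surely on $\Gc(\Tc)$ the good solution $\w_*$ is the only solution of $\LS(\Tc\cap\Bc)$. Apply $(*)$ to $\Kc_j=\Dc/\sigma_j$, for an arbitrary sequence $\sigma_j\downarrow0$. It follows that the solutions of $\LS((\Dc/\sigma)\cap\Bc)$, however they are chosen, converge to $\w_*$ as $\sigma\to0$. For small $\sigma$ they all lie in the interior of $\Bc$, so by convexity they solve $\LS(\Dc/\sigma)$. The latter problem then has no solution outside $\Bc$, since otherwise its convex solution set would meet the boundary of $\Bc$. Thus $\aNSE$ exists and equals $\|\w_*\|^2\in I$. Letting $\tau\to0$ proves \eqref{eq:mix}.
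\end{proof}

\subsection{Probabilistic Analysis}\label{sec:prob}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variable $W$ is a $1$-Lipschitz function of $\h$, so its variance is at most one. Its mean is $\omega\in[0,\sqrt n]$. Since $X_V\sim\max(W,0)^2$, we get
\[
X_V=\omega^2+O_P(\sqrt n).
\]
For any random index $N\in\{0,\dots,n\}$ we have $\E(X_N-N)^2=2\E N\le2n$, so $X_N=N+O_P(\sqrt n)$. The same holds for $X'$ and $X''$. In particular $V=\omega^2+O_P(\sqrt n)$. Because $m-\omega^2>\epsilon m$ is of order $n$, the event $\{V<m\}$ has probability tending to one. On this event,
\[
X'_{n-m}=n-m+O_P(\sqrt n),\qquad X''_{m-V+1}=m-\omega^2+O_P(\sqrt n).
\]
Substituting in \eqref{eq:Z} gives $Z_V=\gamma+O_P(\sqrt n)$, where
\[
\gamma:=\omega^2\left(1+\frac{n-m}{m-\omega^2}\right)=\frac{\omega^2(n-\omega^2)}{m-\omega^2}.
\]
For $I=\{z\ge0:|z-\gamma|\le t_n\sqrt n\}$, the right-hand side of \eqref{eq:mix} therefore tends to one.
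\end{proof}

\appendix

This appendix concerns Theorem~\ref{thm:mcsv} only. Define angles $0\le b<a<\pi/2$ by $\sin a=\sqrt{m/n}$ and $\sin b=\omega/\sqrt n$. The bound to be proved is then $\sin(a-b)-\zeta$.

\subsection{Proof of Theorem~\ref{thm:mcsv}}
For a unit vector $\w$, the length $\|\A\w\|$ is the sine of the angle between $\w$ and $\ker\A$. This viewpoint is familiar from the theory of conic condition numbers \cite{AB}. It suffices to show that $\ker\A$ misses an angular neighborhood of $\Tc$.

We use Gordon's bound \cite{Gor}, as stated in \cite[Thm.~3.2]{Cha}. If $\Sc$ is a closed subset of the unit sphere, and $\G\in\R^{m\times n}$ and $\g\in\R^m$ are standard Gaussian, then
\[
\E\min_{\w\in\Sc}\|\G\w\|\ge\E\|\g\|-\omega(\Sc),\qquad\text{where }\omega(\Sc):=\E\max_{\w\in\Sc}\h^T\w.
\]
The minimum is $1$-Lipschitz in $\G$, we have $\E\|\g\|\ge\sqrt m-1$, and $\ker\G\sim\ker\A$. Hence $\ker\A$ misses $\Sc$ with probability tending to one whenever $\sqrt m-\omega(\Sc)\to\infty$.

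Our assumptions give $\liminf(a-b)>0$, and we may take $\zeta$ smaller than this. Put $\theta:=a-b-\zeta$. Let $\Sc$ be the set of unit vectors within angle $\theta$ of some unit vector of $\Tc$. Let $\alpha$ be the smallest angle between $\h$ and a unit vector of $\Tc$, so that $W=\|\h\|\cos\alpha$. Since $W=\omega+O_P(1)$ and $\|\h\|=\sqrt n+O_P(1)$, we have $\alpha=\pi/2-b+o_P(1)$. By the triangle inequality, every point of $\Sc$ makes an angle of at least $\alpha-\theta=\pi/2-(a-\zeta)+o_P(1)$ with $\h$. Therefore
\[
\max_{\w\in\Sc}\h^T\w\le\sqrt n\,\big(\sin(a-\zeta)+o_P(1)\big).
\]
The left-hand side has variance at most one, so $\omega(\Sc)\le\sqrt n\,(\sin(a-\zeta)+o(1))$. As $\sqrt m=\sqrt n\sin a$, it follows that $\sqrt m-\omega(\Sc)\to\infty$. With probability tending to one, $\ker\A$ misses $\Sc$, and then
\[
\sigma_{\min}(\A;\Tc)\ge\sin\theta\ge\sin(a-b)-\zeta.
\]
This proves the theorem.

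\subsection{Agreement with the Original Statement}
In \cite[Thm.~II.2]{TH}, the role of $\sin(a-b)$ is played by the square root of
\[
\frac{m+\rho^2\chi^2-2\rho\chi\omega-\rho\chi^2(n-m)}{m+\rho},\qquad
\chi=\frac{\sqrt{m(n-\omega^2)}}{n\sqrt{n-m}}-\frac{\omega}{n},\qquad
\rho=\frac{\omega}{\chi}+n-m.
\]
Write $s=\sin(a-b)$ and $c=\cos(a-b)$. Then $\chi=s/(\sqrt n\cos a)$ and $\rho\chi=\omega+\chi(n-m)=\sqrt n\,c\sin a$. The numerator equals $m-\rho\chi\omega=ns\sin a\cos b$, and the denominator equals $(n/s)\sin a\cos b$. Their ratio is $s^2$, so the two bounds coincide.

\end{document}
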